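\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{xspace}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\def\FN{\textsf{FN}\xspace}
\def\MEB{\textsf{MEB}\xspace}
\def\FP{\textsf{FP}\xspace}
\def\coreset{\textsf{coreset}\xspace}

\newcounter{thm}
\theoremstyle{plain}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Sliding-Window Diameter of High-Dimensional Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
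\maketitle

\begin{abstract}
We determine the space needed to approximate the Euclidean Diameter in a sliding window, up to a logarithmic factor in the exponent. Our deterministic algorithm maintains a $(\sqrt2+\eps)$-approximate Farthest Pair, answers Farthest Neighbor queries and maintains a Coreset for Minimum Enclosing Ball with the same guarantee. It stores $(1/\eps)^{\cO(1/\sqrt\eps)}\log\Delta$ points for spread $\Delta$, whatever the dimension and the window length. The factor $\sqrt2$ is optimal. We also show that the exponential dependence is inherent: Diameter and Farthest Neighbor queries need $2^{\Omega(1/\sqrt\eps)}\log\Delta$ bits, even with randomization, whereas $\mathrm{poly}(1/\eps)$ points suffice when nothing expires. A similar exponential lower bound holds for Minimum Enclosing Ball near its optimal factor $2/\sqrt e$.
\end{abstract}

\section{Introduction}
In many data streams only the recent items matter. The sliding-window model~\cite{DGIM} captures this by asking about the last $N$ items, using memory much smaller than $N$. The difficulty is that an item which was rightly discarded can become important once the items that represented it have expired.

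We study extent measures of a window of points in $\R^d$, for $d$ large. Sliding-window Diameter has been investigated for over twenty years~\cite{FKZ,ChanSadjad,CSS,Expiration}. In high dimensions the best known guarantee for the Farthest Pair is $1+\sqrt3+\eps\approx2.73$~\cite{Expiration}. The value of the Diameter can be estimated within about $1.72$ from a recent algorithm for Minimum Enclosing Ball~\cite{GHM}.

Much more is known when points never expire. Agarwal and Sharathkumar~\cite{AS} gave a $(\sqrt2+\eps)$-approximation of Diameter, Farthest Neighbor queries and the Coreset for Minimum Enclosing Ball. They also proved that a factor below $\sqrt2$ cannot be achieved in small space. The Guarded Ball Cover of Halld\'orsson, Matsakis and Vesel\'y~\cite{HMV} achieves these guarantees with $\cO(\eps^{-2}\log\frac1\eps)$ points. It is natural to ask whether the same factor is attainable in a sliding window, and at what cost. We answer both questions.

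We give a deterministic data structure, the Rearguard Tree, with guarantee $\sqrt2+\eps$ for all three problems in a sliding window. It stores
\[
(1/\eps)^{\cO(1/\sqrt\eps)}\log\Delta
\]
points, where $\Delta$ is the ratio of the largest to the smallest nonzero distance. Each discarded point is accounted for by a distribution on \emph{newer} stored points. To arrange this, we must predict the mean of such a distribution before it arrives. We show that a tree of depth $\cO(K)$ yields a prediction whose error is offset by extra variance, up to $\cO(1/K^2)$. A simpler variant gives the factor $\sqrt2+\eps$ in polylogarithmic space when points expire in an arbitrary announced order.

We then prove that the exponential is necessary. Every randomized algorithm with guarantee $\sqrt2+\eps$ for Diameter or Farthest Neighbor queries needs
\[
2^{\Omega(1/\sqrt\eps)}\log\Delta
\]
bits. Thus expiration leaves the approximation threshold unchanged but makes it exponentially more expensive to approach. The two bounds differ by a factor of $\cO(\log\frac1\eps)$ in the exponent. For Minimum Enclosing Ball we prove a lower bound of $2^{\Omega(\eps^{-1/6})}$ bits at guarantee $2/\sqrt e+\eps$. Hence the exponential space of the algorithm in~\cite{GHM} cannot be made polynomial in $1/\eps$, although we do not determine the right power of $\eps$ for that problem.

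\section{Preliminaries}
Points of $\R^d$ arrive one at a time and are identified by their arrival times. The \emph{window} $W$ is the multiset of the last $N$ points. Our algorithm does not use $N$ and can be queried about any suffix of the stream. All nonzero distances between input points lie in $[1,\Delta]$, for a known $\Delta\ge2$, and $\eps\in(0,1/2]$ is an error parameter. Upper bounds use real arithmetic and count all stored vectors, each with $\cO(1)$ additional words. Lower bounds count bits and allow arbitrary computation and free random bits.

Let $\diam(W)$ be the largest distance in $W$, and let $\MEB(W)$ be the smallest ball containing $W$. For a factor $\rho\geq1$, a $\rho$-$\FP(W)$ is a pair of points of $W$ at distance at least $\diam(W)/\rho$. A $\rho$-$\FN(x)$ is a point $q\in W$ with $\norm{p-x}\le\rho\norm{q-x}$ for all $p\in W$. A $\rho$-$\coreset(W)$ is a subset of $W$ whose \MEB contains $W$ once its radius is multiplied by $\rho$.

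A \emph{certificate} is a probability distribution $\mu$ on finitely many input points. We write $c(\mu)$ for its mean and $V(\mu)=\E_{q\sim\mu}\norm{q-c(\mu)}^2$ for its variance. For every $x\in\R^d$,
\begin{equation}\label{eq:var}
\E_{q\sim\mu}\norm{q-x}^2=V(\mu)+\norm{c(\mu)-x}^2 .
\end{equation}
In particular, the variance of a mixture is at least the corresponding average of the variances. We say that $\mu$ \emph{$\alpha$-guards} an input point $p$ if no point of $\mu$ is older than $p$ and
\[
\norm{p-c(\mu)}^2\le V(\mu)+\alpha .
\]
A set $Q$ of input points is an \emph{$\alpha$-cover} of a stream if every point of the stream is $\alpha$-guarded by a certificate on $Q$. A point of $Q$ is guarded by its own point mass $\mathbf 1_p$.

\subsection{Related Work}
Feigenbaum, Kannan and Zhang~\cite{FKZ} and Chan and Sadjad~\cite{ChanSadjad} gave $(1+\eps)$-approximations of sliding-window Diameter in low dimensions. Cohen-Addad, Schwiegelshohn and Sohler~\cite{CSS} obtained $3+\eps$ in every metric space. Blank et al.~\cite{Expiration} improved this to $1+\sqrt3+\eps$ in Euclidean spaces, in the more general expiration model and with space polynomial in $1/\eps$. Wang, Li and Tan~\cite{WLT} obtained the factor $\sqrt2+\eps$ for coresets in space proportional to $\sqrt N$, and $9.66+\eps$ in space independent of $N$. Streams with unannounced deletions require polynomial space for every constant factor~\cite{PSW,GH}.

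The closest work is that of Giliberti, Hajiaghayi and Monemizadeh~\cite{GHM} on Minimum Enclosing Ball. They showed that $2/\sqrt e$ is the optimal factor both with and without a window. Their algorithms store $\cO(\eps^{-2}\log\frac1\eps)$ vectors without a window and $(1/\eps)^{\cO(1/\eps)}\log\Delta$ vectors with one. The skeleton of our tree, consecutive groups in nested levels of decreasing radius, follows their hierarchy. On its own, our version of that skeleton would store $(1/\eps)^{\cO(1/\eps^2)}\log\Delta$ points. The predictions, the pruning and the recursion that reduce the exponent to $1/\sqrt\eps$ are new. The proof of Theorem~\ref{th:meb} uses their extremal chain of balls.

Several other ingredients have known origins. Our certificates are updated by the Frank--Wolfe step familiar from coresets~\cite{BC,Clarkson}. Predicting an average of the future along a random path of a binary tree appears in work of Drucker~\cite{Drucker} and of Qiao and Valiant~\cite{QV}. Our linearly growing weights resemble those of accelerated gradient methods. The lower bound combines the hidden antipodal point of~\cite{AS} with the binary-tree factorization of prefix sums used in continual counting~\cite{DNPR}.

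\section{The Rearguard Tree}
Until Theorem~\ref{th:main}, we assume that the stream lies in a known ball $U$ of diameter $1$, and we ignore $\Delta$. All means then lie in $U$ and all variances are at most $1/4$. Keeping only the newest point gives a $1$-cover.

Let $\alpha\in(0,1]$ and let $\cA$ be an algorithm that maintains an $\alpha$-cover of any stream in $U$. We use $\cA$ to maintain a $\frac34\alpha$-cover. Set
\[
\eta=\alpha^2/64,\qquad K=\lceil12/\sqrt\alpha\,\rceil,\qquad H=8K .
\]

We maintain an ordered rooted tree. Each node $u$ has a center $c_u$ and a value $V_u$, both fixed at its creation. It \emph{receives} only points $p$ with
\begin{equation}\label{eq:ball}
\norm{p-c_u}^2\le V_u+\eta .
\end{equation}
The root has the center of $U$ and value $1/4$, and it receives every point. Any other node $w$ stores a certificate $\mu_w$ with mean $c_w$ and variance $V_w$.

A node divides the points it receives into consecutive \emph{runs}, and keeps only the current run and the previous one. A run consists of stored points called \emph{guards}, a certificate $\nu$ on these guards, and a list of children. Only the last child of the current run is \emph{open}, that is, able to receive points.

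A node $u$ also has a set $P_u$ of \emph{predictions}. It consists of the projections onto $U$ of all vectors
\[
\sum_{i=1}^{2H}t_i\,c_{u_i},\qquad t_i\in[-1,1]\cap K^{-2}\mathbb Z ,
\]
where each $u_i$ is $u$ or an ancestor of $u$. For every $a\in P_u$ and integer $0\le k\le1/\eta$, the node runs a copy $\cA[u,a,k]$ of $\cA$. A new point $p$ is processed by calling \textsc{Insert}(root, $p$), followed by a pruning step described below.

\begin{algorithm}
\caption{\textsc{Insert}$(u,p)$: node $u$ receives the point $p$}\label{alg:insert}
\begin{algorithmic}[1]
\State For each $a\in P_u$, pass $p$ to $\cA[u,a,\lfloor\norm{p-a}^2/\eta\rfloor]$
\If{$u$ has an open child $w$ and $\norm{p-c_w}^2\le V_w+\eta$}
  \State \textsc{Insert}$(w,p)$ and \Return
\EndIf
\State Close the open child of $u$, if any, and store $p$ as a guard of the current run
\State $\nu\gets\mathbf 1_p$ if $p$ is the first guard of the run, and $\nu\gets(1-\frac\eta2)\nu+\frac\eta2\mathbf 1_p$ otherwise
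\If{$V(\nu)<V_u-\eta$}
  \State Add to the current run an open child $w$ with $\mu_w=\nu$
\Else \Comment{The run ends}
  \State Delete the previous run, make the current run previous, and start an empty run
\EndIf
\end{algorithmic}
\end{algorithm}

We begin with the shape of the tree.

\begin{lemma}\label{lm:shape}
The following hold at all times.
\begin{enumerate}
\item[(i)] A run has at most $2/\eta^2$ guards, a node has at most $4/\eta^2$ children, and a path from the root has at most $1/\eta$ nodes.
\item[(ii)] If $w$ is a proper descendant of $u$, then $\norm{c_w-c_u}^2\le2(V_u-V_w)$.
\item[(iii)] The final certificate of an ended run of $u$ $5\sqrt\eta$-guards every point that $u$ received before that run.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A guard $p$ that is not the first of its run has $\norm{p-c(\nu)}^2>V(\nu)+\eta$. With $\theta=\eta/2$, the updated certificate has variance
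\[
V(\nu)+\theta\big(\norm{p-c(\nu)}^2-V(\nu)\big)-\theta^2\norm{p-c(\nu)}^2\ \ge\ V(\nu)+\eta^2/4 .
\]
So a run has at most $1+\eta^{-2}$ guards, and each guard creates at most one child. Values lie in $[0,1/4]$ and drop by more than $\eta$ from a parent to a child.

(ii) All points of $\mu_w$ were received by $u$. By \eqref{eq:var} and \eqref{eq:ball}, $\norm{c_w-c_u}^2\le V_u+\eta-V_w$. Moreover, $\eta<V_u-V_w$.

(iii) The final certificate has $V(\nu)\ge V_u-\eta$. As in (ii), it follows that $\norm{c(\nu)-c_u}^2\le2\eta$. All distances are at most $1$, so a point $p$ received by $u$ has
\[
\norm{p-c(\nu)}^2\le\norm{p-c_u}^2+2\norm{c(\nu)-c_u}\le V(\nu)+2\eta+2\sqrt{2\eta}\le V(\nu)+5\sqrt\eta .
\]
If $p$ was received before the run, it is older than all points of $\nu$.
\end{proof}

Since $5\sqrt\eta\le\frac34\alpha$, this tree already yields the cover we want. However, it can have exponentially many nodes in $1/\eta$, so we prune it.

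Let $v$ be a node that will receive no more points. We say that a prediction $a\in P_v$ and a certificate $\mu$ \emph{settle} $v$ if all points of $\mu$ are newer than all points received by $v$, and
\begin{equation}\label{eq:settle}
2\norm{c(\mu)-a}+V_v-V(\mu)\le36/K^2 .
\end{equation}
In that case we may replace $v$ and its subtree by a \emph{stub}. This is a leaf that stores only the points of $\mu$ and the covers held by the copies $\cA[v,a,k]$, for all $k$. Nodes that are not stubs are \emph{active}.

\begin{lemma}\label{lm:stub}
If $a$ and $\mu$ settle $v$, then every point received by $v$ is $\frac34\alpha$-guarded by a certificate on the points of the stub.
\end{lemma}
\begin{proof}
Let $p$ be such a point. The copy $\cA[v,a,k]$ that received $p$ has a certificate $\mu_0$ that $\alpha$-guards $p$. Write $c_0,V_0$ for its mean and variance, and $c_1,V_1$ for those of $\mu$. The mixture $\bar\mu=(\mu_0+\mu)/2$ has no point older than $p$. We have
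\begin{align*}
\norm{p-c(\bar\mu)}^2&=\tfrac12\norm{p-c_0}^2+\tfrac12\norm{p-c_1}^2-\tfrac14\norm{c_0-c_1}^2,\\
V(\bar\mu)&=\tfrac12V_0+\tfrac12V_1+\tfrac14\norm{c_0-c_1}^2 .
\end{align*}
Therefore,
\begin{equation}\label{eq:mix}
\norm{p-c(\bar\mu)}^2-V(\bar\mu)\le\tfrac12\big(\alpha+\norm{p-c_1}^2-\norm{c_0-c_1}^2-V_1\big).
\end{equation}
Every point $q$ of $\mu_0$ went to the same copy as $p$, so $\norm{q-a}^2\ge\norm{p-a}^2-\eta$. By \eqref{eq:var}, this gives $\norm{p-a}^2-\norm{c_0-a}^2\le V_0+\eta$. Hence,
\[
\norm{p-c_1}^2-\norm{c_0-c_1}^2=\norm{p-a}^2-\norm{c_0-a}^2-2\langle p-c_0,c_1-a\rangle\le V_0+\eta+2\norm{c_1-a}.
\]
Also $V_0\le V_v+\eta$, by \eqref{eq:var} and \eqref{eq:ball}. With \eqref{eq:settle}, the right-hand side of \eqref{eq:mix} is at most $\alpha/2+\eta+18/K^2\le\frac34\alpha$.
\end{proof}

We measure the branching of the tree by a variant of the Strahler number. A \emph{fork} is a triple $(u,u',w)$ of active nodes, where $u'$ is a child of $u$ and $w$ is a child of a later child of $u$. The points of $\mu_w$ are guards of that later child. They are therefore newer than all points received by $u'$, and $u'$ is closed. Every active node has \emph{rank} at least $0$. It has rank at least $h+1$ if its subtree contains a fork $(u,u',w)$ in which both $u'$ and $w$ have rank at least $h$.

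\begin{lemma}\label{lm:size}
If the root has rank less than $H$, then there are at most $(48/\eta^5)^H$ active nodes.
\end{lemma}
\begin{proof}
Let $D=1/\eta$ and $B=4/\eta^2$. Let $n_h$ be the largest possible number of active nodes in the subtree of a node of rank at most $h$, with $n_{-1}=0$. In such a subtree, call a node \emph{heavy} if it has an active child of rank at least $h$. The parent of a heavy node is heavy. No node has two heavy children, since that would give rank $h+1$. So the heavy nodes form a path from the top, possibly empty.

There are at most $DB$ topmost non-heavy active nodes, and their active children have rank at most $h-1$. Thus $n_h\le D+DB(1+Bn_{h-1})\le3DB^2\max\{1,n_{h-1}\}$.
\end{proof}

The central step is that a tree of large rank can always be pruned.

\begin{lemma}\label{lm:walk}
If the root has rank at least $H$, then some active node is settled by one of its predictions and a mixture of $K$ certificates $\mu_w$ of active nodes.
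\end{lemma}
\begin{proof}
We walk down from the root at random. Before step $j$ we are at a node of rank at least $H-j+1$. Fix a fork $(u_j,u_j',w_j)$ in its subtree in which $u'_j$ and $w_j$ have rank at least $H-j$. By a fair coin, we move \emph{left} to $u'_j$ or \emph{right} to $w_j$. The walk stops after $K$ left steps, in which case it \emph{succeeds}, or else after $H$ steps. By Hoeffding's inequality, it fails with probability at most $e^{-9K/4}\le\min\{1/2,1/K^2\}$.

Let $v$ be the last node, and let $\cL$ and $\cR$ be the sets of left and right steps. Let $\ell_j$ be the number of left steps before step $j$, and define
\[
\lambda_j=\frac{2\ell_j+1}{K^2},\qquad\delta_j=c_{w_j}-c_{u_j},\qquad\gamma_j=V_{u_j}-V_{w_j}.
\]
These quantities are determined before the $j$-th coin is tossed. Lemma~\ref{lm:shape}(ii) gives $\norm{\delta_j}^2\le2\gamma_j$. Values decrease along the walk, so $\sum_{j\in\cR}\gamma_j\le1/4$, and hence $\E\sum_j\gamma_j\le1/2$. Define
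\[
\xi=\sum_{j\in\cL}\lambda_j\delta_j-\sum_{j\in\cR}\lambda_j\delta_j,\qquad
G=\sum_{j\in\cR}\frac{\ell_j^2}{K^2}\gamma_j-\sum_{j\in\cL}\lambda_j\gamma_j,\qquad
Z=\frac{K^2}{32}\norm\xi^2-G .
\]
The partial sums of $\xi$ form a martingale. So the conditional expected change of $Z$ in step $j$ is
\[
\frac{K^2}{32}\lambda_j^2\norm{\delta_j}^2-\frac{\ell_j^2-2\ell_j-1}{2K^2}\gamma_j
\ \le\ \frac{9+20\ell_j-4\ell_j^2}{16K^2}\gamma_j\ \le\ \frac{3\gamma_j}{K^2}.
\]
It follows that $\E Z\le3/(2K^2)$. We always have $Z\ge-G\ge-1/4$, so the successful walks contribute at most $2/K^2$ to $\E Z$. Their probability is at least $1/2$. Hence some successful walk has $Z\le4/K^2$, and we fix one.

The weights of the first $\ell$ left steps sum to $\ell^2/K^2$. In particular, $\mu=\sum_{j\in\cL}\lambda_j\mu_{w_j}$ is a certificate. For each $j\in\cL$, the node $v$ lies in the subtree of $u'_j$. Thus $v$ receives no more points, and the points of $\mu$ are newer than all those it has received.

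For $j\in\cL$ we have $V_{w_j}-V_v\ge-\gamma_j+\sum_{i\in\cR,\,i>j}\gamma_i$. Summing with weights $\lambda_j$ gives
\[
V(\mu)-V_v\ \ge\ \sum_{j\in\cL}\lambda_j(V_{w_j}-V_v)\ \ge\ G .
\]
Now let $a$ be the projection onto $U$ of
\[
\tilde a=\sum_{j\in\cL}\lambda_jc_{u_j}+\sum_{j\in\cR}\lambda_j(c_{w_j}-c_{u_j}).
\]
Every center in this sum belongs to $v$ or to an ancestor of $v$, so $a\in P_v$. Since $c(\mu)-\tilde a=\xi$ and $c(\mu)\in U$, we have $\norm{c(\mu)-a}\le\norm\xi$. Finally, $2\norm\xi\le\frac{K^2}{32}\norm\xi^2+\frac{32}{K^2}$. The left-hand side of \eqref{eq:settle} is therefore at most $Z+32/K^2\le36/K^2$.
\end{proof}

The pruning step is now simple. While the root has rank at least $H$, we try all of the at most $2^H$ walks, find a settled node, and replace it by a stub. Each replacement decreases the number of active nodes.

\begin{lemma}\label{lm:unit}
For $\eps\in(0,1/2]$, an $\eps$-cover of a stream in $U$ can be maintained deterministically with $(1/\eps)^{\cO(1/\sqrt\eps)}$ stored vectors.
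\end{lemma}
\begin{proof}
We claim that the guards and the points in stubs form a $\frac34\alpha$-cover. For an input point $p$, consider the deepest node $u$ of the current tree that received $p$. If $u$ is a stub, Lemma~\ref{lm:stub} applies. If $u$ is active and received $p$ before its previous run, Lemma~\ref{lm:shape}(iii) applies. Otherwise, $p$ is a stored guard of $u$.

Let $S(\alpha)\ge1$ bound the space of $\cA$. An active node has at most $(3K^2/\eta)^{2H}$ predictions, with at most $1+1/\eta$ copies of $\cA$ for each. It has at most $4/\eta^2$ children that are stubs, and a stub stores at most $(1+1/\eta)S(\alpha)+2K/\eta^2$ points. An insertion creates at most one node. By Lemma~\ref{lm:size},
\[
S(\tfrac34\alpha)\le(2/\alpha)^{\cO(1/\sqrt\alpha)}\,S(\alpha).
\]
We start from $\alpha=1$ and repeat until $\alpha\le\eps$. The exponents grow geometrically, so their sum is $\cO(1/\sqrt\eps)$.
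\end{proof}

It remains to remove the assumption on $U$. Let $W_p$ denote the multiset of input points that are no older than $p$.

\begin{theorem}\label{th:main}
There is a deterministic algorithm that stores $(1/\eps)^{\cO(1/\sqrt\eps)}\log\Delta$ vectors and maintains a set $Q$ of input points with the following property. For every input point $p$ and every $x\in\R^d$, some $q\in Q\cap W_p$ satisfies
\begin{equation}\label{eq:main}
\norm{p-x}^2\le2\norm{q-x}^2+2\eps\diam(W_p)^2 .
\end{equation}
\end{theorem}
\begin{proof}
For each scale $R=2^j$ with $0\le j\le\lceil\log_2\Delta\rceil$, cut the stream into blocks. A new block starts whenever a point is farther than $R$ from the first point of the current block. A block lies in a known ball of diameter $2R$. By Lemma~\ref{lm:unit} and rescaling, we can maintain an $(\eps R^2/4)$-cover of each of the last two blocks. Let $Q$ be the union of these covers and the newest point.

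If $\diam(W_p)=0$, the newest point satisfies \eqref{eq:main}. Otherwise, take the scale with $\diam(W_p)\le R<2\diam(W_p)$. The first points of two consecutive blocks cannot both be in $W_p$, so $p$ lies in one of the last two blocks. Some certificate $\mu$ on $Q\cap W_p$ thus $\eps\diam(W_p)^2$-guards $p$. By \eqref{eq:var},
\[
\norm{p-x}^2\le2\norm{p-c(\mu)}^2+2\norm{c(\mu)-x}^2\le2\,\E_{q\sim\mu}\norm{q-x}^2+2\eps\diam(W_p)^2 .\qedhere
\]
\end{proof}

The time per update is polynomial in $d$ and in the space bound.

\section{Applications}
We apply Theorem~\ref{th:main} with $\eps'=\eps/100$ in place of $\eps$.

\paragraph*{Farthest Neighbor Queries and Diameter}
For a query $x$, we return the point $q$ of $Q\cap W$ farthest from $x$. Let $p$ be the point of $W$ farthest from $x$. Then $W_p\subseteq W$ and $\diam(W)\le2\norm{p-x}$. By \eqref{eq:main},
\[
(1-8\eps')\norm{p-x}^2\le2\norm{q-x}^2 ,
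\]
so $q$ is a $(\sqrt2+\eps)$-$\FN(x)$.

For the Diameter, we compare each arriving point with every point of $Q$. For each threshold $\frac12(1+\eps')^i\le\Delta$, with $i\ge0$, we keep one of the compared pairs whose distance reaches the threshold, namely the one that expires last. This takes $\cO(\eps^{-1}\log\Delta)$ additional points. We report the longest kept pair that lies in $W$, or the newest point twice if there is none.

Suppose that $p,p'$ is a Farthest Pair of $W$, at distance $D\geq1$, and that $p'$ arrived later. When $p'$ arrived, \eqref{eq:main} provided a point $q\in Q$, no older than $p$, with $\norm{q-p'}^2\ge(1-2\eps')D^2/2$. The pair $q,p'$ still lies in $W$. So does the pair kept for the largest threshold not exceeding $\norm{q-p'}$, and its distance is at least $\norm{q-p'}/(1+\eps')\ge D/(\sqrt2+\eps)$.

\begin{corollary}\label{cor:fp}
With $(1/\eps)^{\cO(1/\sqrt\eps)}\log\Delta$ stored vectors, the Rearguard Tree answers $(\sqrt2+\eps)$-$\FN(x)$ for every $x\in\R^d$ and maintains $(\sqrt2+\eps)$-$\FP(W)$ in a sliding window.
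\end{corollary}

\paragraph*{Coreset for Minimum Enclosing Ball}
Let $x$ and $r$ be the center and radius of $\MEB(Q\cap W)$. The answer to the query $x$ is within distance $r$ of $x$. Hence every point of $W$ is within distance $(\sqrt2+\eps)r$ of $x$.

\begin{corollary}\label{cor:coreset}
With $(1/\eps)^{\cO(1/\sqrt\eps)}\log\Delta$ stored vectors, the Rearguard Tree maintains a $(\sqrt2+\eps)$-$\coreset(W)$ in a sliding window.
\end{corollary}

\paragraph*{Arbitrary Expiration Times}
In the model of~\cite{Expiration}, each point arrives with its own expiration time. We assume that these times are integers in $[0,T)$, for a power of two $T\geq2$. ``Older'' now means ``expiring earlier''. We use the tree without predictions and pruning, with $\eta$ a small constant times $\eps^2$, and we organize the runs differently.

Each node $u$ has a threshold $t_u$, initially $0$, and discards points that expire before $t_u$. Any other point belongs to the maximal dyadic interval $J\subseteq[t_u,T)$ containing its expiration time. Each such interval has its own run, with its own open child, which processes points as in Algorithm~\ref{alg:insert}. When the run of $J=[a,b)$ ends, we keep its certificate, set $t_u=a+1$, and delete the runs whose intervals lie in $[0,t_u)$.

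The points of this certificate expire no earlier than $a$. By the computation in Lemma~\ref{lm:shape}(iii), it $5\sqrt\eta$-guards every point discarded or deleted at $u$, and so it supersedes the certificate kept before. The interval of a remaining run is either maximal in $[t_u,T)$ or contains both $t_u-1$ and $t_u$. So a node has $\cO(\log T)$ runs, and the tree has $(\eta^{-1}\log T)^{\cO(1/\eta)}$ nodes.

The blocks at scale $R$ are handled in the same way, with a threshold $t$ and one block for each maximal dyadic interval in $[t,T)$. Suppose that a point assigned to $[a,b)$ is farther than $R$ from the first point of that block. We set $t=a+1$, delete the blocks whose intervals lie in $[0,t)$, and process the point again. Every point $p$ that expires before $t$ has $\diam(W_p)>R$ and does not need this scale. Thus \eqref{eq:main} holds, and the applications above go through unchanged.

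\begin{corollary}
In the expiration model, $(\sqrt2+\eps)$-$\FN(x)$, $(\sqrt2+\eps)$-$\FP$ and a $(\sqrt2+\eps)$-$\coreset$ can be maintained deterministically with $(\eps^{-1}\log T)^{\cO(1/\eps^2)}\log\Delta$ stored vectors.
\end{corollary}

\section{Lower Bounds}
We consider randomized algorithms with $M$ bits of memory that answer one query, at the end of the stream, correctly with probability at least $2/3$. It suffices that they estimate the relevant distance or radius. We use the following standard fact.

\begin{lemma}\label{lm:info}
Let $Z_1,\dots,Z_n,Z'$ be i.i.d.\ and independent of $\Gamma$. Let $\sigma$ be a function of $(\Gamma,Z_1,\dots,Z_n)$ with at most $2^M$ values, and let $i$ be an independent uniform index. Then $(i,\Gamma,\sigma,Z_i)$ and $(i,\Gamma,\sigma,Z')$ have total variation distance at most $\sqrt{M/n}$.
\end{lemma}
\begin{proof}
By independence, $\sum_iI(\sigma;Z_i\mid\Gamma)\le M$. Apply Pinsker's inequality and then Jensen's inequality.
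\end{proof}

Our points are linear combinations of independent \emph{basic vectors} with distribution $N(0,I_d/d)$. The \emph{nominal} geometry is the one in which the basic vectors are orthonormal. A difference of two points is a Gaussian vector whose expected squared norm is its nominal squared norm. Hence, for a stream with $k$ distinct points and $d\ge C\zeta^{-2}\log k$, all distances are within a factor $1\pm\zeta$ of their nominal values with probability at least $0.99$.

Fix an integer $K\ge1$ and a parameter $\beta>0$. Take a basic vector $g_\pi$ for every binary string $\pi$ of length at most $K$, and one more basic vector $g'$. We order the \emph{leaves} $\{0,1\}^K$ lexicographically and write $\preceq$ for the prefix relation. For a leaf $v$ with $k_v$ zeros, define
\[
m_v=\beta\sqrt{K+1}\,\Big(g_v+\sum_{\pi1\preceq v}g_\pi\Big),\qquad
y_v=\frac{g_v+\sum_{\pi0\preceq v}g_\pi}{\sqrt{k_v+1}},\qquad
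y'_v=\frac{g'+\sum_{\pi0\preceq v}g_\pi}{\sqrt{k_v+1}} .
\]
Both $y_v$ and $y'_v$ are distributed as basic vectors.

\begin{lemma}\label{lm:centers}
Nominally, $\norm{m_w}^2\le\beta^2(K+1)^2$ and $\langle m_w,m_{w'}\rangle\ge0$ for all leaves $w,w'$, and $\langle y_v,m_w\rangle\ge\beta$ for all $w\ge v$. Moreover, $y'_v$ shares no basic vector with any $m_w$ for $w\le v$.
\end{lemma}
\begin{proof}
Each $m_w$ has at most $K+1$ terms, all with the same positive coefficient. For $w\ge v$, the vectors $y_v$ and $m_w$ share exactly one basic vector, indexed by the longest common prefix of $v$ and $w$. So their inner product is $\beta\sqrt{(K+1)/(k_v+1)}\ge\beta$. If $\pi0\preceq v$ and $\pi1\preceq w$, then $w>v$, which gives the last claim.
\end{proof}

The stream will contain a \emph{cluster} around each $m_w$, in order. A cluster with center $m$ and radius $r$ consists of $n$ points $m+rz_i$, where the \emph{spikes} $z_i$ are new basic vectors. Moving in direction $y_v$ brings us closer to all clusters from $v$ on, at first order. The centers contribute to squared distances only at second order. We rely on two modifications of the stream, each of which changes the distribution of the output by at most $\sqrt{M/n}$.

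\emph{Switching.} Suppose that there are $n$ leaves in total, that $v$ is uniform, and that the remainder of the stream after the clusters is determined by $v$, $y_v$ and new randomness. Then we may replace $y_v$ by $y'_v$. This is Lemma~\ref{lm:info} for the state $\sigma$ after the last cluster. The $Z_i$ are the vectors $g_w$ of the leaves, and $\Gamma$ holds the other basic vectors of the clusters and the random bits of the algorithm.

\emph{Planting.} Suppose that $y$ is distributed as a basic vector and is independent of everything used up to the end of some cluster. Then we may replace a uniformly random spike of that cluster by $y$. Indeed, let $\sigma$ be the state after the cluster, let the $Z_i$ be its spikes, and let $\Gamma$ hold all other randomness used so far. The triple $(\Gamma,\sigma,y)$ is distributed as $(\Gamma,\sigma,Z')$ before the replacement and as $(\Gamma,\sigma,Z_i)$ after it. Given $(\Gamma,y)$, the remainder of the stream is independent of $\sigma$ and has the same distribution in both cases. So Lemma~\ref{lm:info} applies again.

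\paragraph*{Farthest Pair and Farthest Neighbor Queries}

\begin{theorem}\label{th:lower}
Let $\eps\le1/32$ and $\Delta\ge16$, and set $K=\lfloor(8\eps)^{-1/2}\rfloor-1$ and $n=2^K(\lfloor\log_4\Delta\rfloor-1)$. For $N>n^2$ and $d\ge C\eps^{-2}\log n$, every randomized sliding-window algorithm that estimates the Diameter, or the distance from a query to its Farthest Neighbor, within a factor of $\sqrt2+\eps$ uses at least $n/50=2^{\Omega(1/\sqrt\eps)}\cdot\Omega(\log\Delta)$ bits.
\end{theorem}
\begin{proof}
Let $\beta=1/(2(K+1)^2)$. Then $4\eps\le\beta\le1/8$, and nominally $\norm{m_w}^2\le\beta/2$. We insert $J=\lfloor\log_4\Delta\rfloor-1$ independent copies of the sequence of $2^K$ clusters of radius $1$, with copy $j$ scaled by $2\cdot4^{J-j}$. This gives $n$ clusters of $n$ points each.

We choose one of the clusters uniformly at random, say leaf $v$ of copy $j$, and measure lengths in the scale of that copy. We then insert a point $x$ repeatedly, until the window starts with the first point of the chosen cluster. The Farthest Neighbor query is also $x$.

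In the \emph{near} instance, $x=(1+\beta)y_v$. By Lemma~\ref{lm:centers}, two cluster points of copy $j$ have nominal squared distance at most $2+\beta$. For $w\ge v$, a point in cluster $w$ has nominal squared distance from $x$ at most
\[
(1+\beta)^2+1+\beta/2-2(1+\beta)\beta\le2+\beta .
\]
Points of later copies have squared norm at most $(1+\beta/2)/16$ and are orthogonal to the points of copy $j$ and to $x$. So the nominal Diameter of the window is at most $\sqrt{2+\beta}$.

In the \emph{far} instance, we switch to $x=(1+\beta)y'_v$ and then plant the spike $-y'_v$ in the chosen cluster. Lemma~\ref{lm:centers} permits the planting. The window now contains $m_v-y'_v$, whose nominal distance from $x$ is at least $2+\beta$.

The nominal ratio between the two instances is at least $\sqrt{2+\beta}\ge\sqrt2+\beta/3$. With $\zeta=\beta/100$, the actual ratio exceeds $\sqrt2+\beta/4\geq\sqrt2+\eps$, outside an event of probability $0.01$ in each instance. The input is also valid outside this event. Indeed, in the original scale, all nonzero nominal distances lie between $2$ and $5\cdot4^{J-1}$.

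The algorithm therefore distinguishes the two instances with advantage at least $1/3-0.02>0.3$. The two modifications allow an advantage of at most $2\sqrt{M/n}$, so $M\ge n/50$.
\end{proof}

Rounding the coordinates to a sufficiently fine grid does not affect this proof, so the bound holds for inputs of finite precision.

\paragraph*{Minimum Enclosing Ball}
We put the clusters in front of the extremal chain of balls from~\cite{GHM}. This lets us enlarge the first ball of the chain at no cost.

\begin{theorem}\label{th:meb}
For all sufficiently small $\eps$, every randomized sliding-window algorithm that estimates the radius of $\MEB(W)$ within a factor of $2/\sqrt e+\eps$ uses $2^{\Omega(\eps^{-1/6})}$ bits. This holds with $d$ and $\Delta$ polynomial in $1/\eps$ and $N=2^{\cO(\eps^{-1/6})}$.
\end{theorem}
\begin{proof}
Let $\kappa=2/\sqrt e$, let $K$ be large, and let $t=\theta/K^2$ for a small absolute constant $\theta>0$. Choose radii $r_0=\kappa/2$ and $r_0+t=r_1<r_2<\dots<r_L=1$, where all gaps after the first are at most $t^2$ and $L=\cO(t^{-2})$. For orthonormal vectors $f_1,\dots,f_L$, set
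\[
s_i=\sqrt{r_i^2-r_{i-1}^2},\qquad c_i=\sum_{j\le i}s_jf_j,\qquad \tilde r_0=\sqrt{r_0^2+\frac{s_1^2}{(K+1)^2}}=r_0+\Theta(t/K^2).
\]
Let $B_0$ be the ball of radius $\tilde r_0$ around $c_0=0$. For $i\ge1$, let $B_i$ be the ball of radius $r_i$ around $c_i$. All these balls are taken in the span of the $f_j$.

We first show that enclosing them takes radius $\kappa+\Omega(K^{-6})$. Define weights $\omega_i$ by $\sum_{j\ge i}\omega_j=r_0/r_i$, and let $\phi(x)=\sum_{i:\,r_i\ge x}\omega_i$. The variance of the centers under $\omega$ is $\Lambda=\int_0^12x\phi(1-\phi)\,dx$. Also, $\sum_i\omega_i(\kappa-r_i)^2=\kappa^2-\int_0^12(\kappa-x)\phi\,dx$. Using $\phi=1$ on $[0,r_0]$ and $\ln(1/r_0)=1/2$, we obtain
\[
\Lambda-\sum_i\omega_i(\kappa-r_i)^2=-\kappa^2+\int_0^1(2\kappa\phi-2x\phi^2)\,dx=-\int_{r_0}^12x\Big(\phi-\frac{r_0}x\Big)^2dx=-\cO(t^3).
\]
Since $\omega_0\ge t$, replacing $r_0$ by $\tilde r_0$ in the sum on the left increases this quantity by $\Omega(t^2/K^2)$. For small $\theta$, it becomes $\Omega(K^{-6})$. It thus stays positive when $\kappa$ is replaced by a suitable $\kappa'=\kappa+\Omega(K^{-6})$. For any center $z$, we have $\sum_i\omega_i\norm{z-c_i}^2\ge\Lambda$. So some $B_i$ is not contained in the ball of radius $\kappa'$ around $z$.

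Consider the smallest ball containing all the $B_i$, and let $h_i$ be a point of $B_i$ farthest from its center. Its radius exceeds $1$, so it touches each $B_i$ only at $h_i$, if at all. Its center lies in the convex hull of the contact points. Hence $h_0,\dots,h_L$ also have enclosing radius greater than $\kappa'$. Write $h_i=a_i+b_ie_i$, where $a_i$ is in the span of $f_1,\dots,f_i$, $b_i\geq0$, and $e_i$ is a unit vector in the span of $f_{i+1},\dots,f_L$. Here $a_0=0$ and $b_0=\tilde r_0$, while $b_L=0$ and $e_L$ is not needed.

Now set $n=2^K$ and $\beta=s_1/(K+1)^2$. The stream starts with the $n$ clusters of radius $\tilde r_0$ around the $m_w$. For a uniform leaf $v$, let $f_1=y_v$, and let $f_2,\dots,f_L$ be new basic vectors. For $i=1,\dots,L$, we append a cluster with center $a_i$ and radius $b_i$. We then repeat the last point until the window, of length $N=n(n+L)$, starts with cluster $v$.

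In this near instance, the window nominally lies in the unit ball around $c_L$. A point of the $i$-th appended cluster has squared distance $\norm{a_i-c_i}^2+b_i^2+1-r_i^2=1$ from $c_L$. By Lemma~\ref{lm:centers}, a point of cluster $w\ge v$ has squared distance at most
\[
(1-r_0^2)+\tilde r_0^2+\beta^2(K+1)^2-2s_1\beta=1 .
\]

For the far instance, we switch to $f_1=y'_v$. We then plant $e_i$ in the $i$-th appended cluster, for $i=L-1,\dots,1$ in this order, and finally plant $e_0$ in cluster $v$. In this order, each $e_i$ is independent of the stream so far at the time it is planted. The window now contains $m_v+h_0,h_1,\dots,h_L$. Nominally $m_v$ is orthogonal to all $f_j$, so projecting onto their span shows that the enclosing radius exceeds $\kappa'$.

The squared enclosing radius of a finite set equals $\max_\mu\frac12\E_{q,q'\sim\mu}\norm{q-q'}^2$. It is therefore preserved to the same accuracy as the squared distances. We take $\zeta=K^{-7}$ and $d=\mathrm{poly}(K)$, and round the coordinates to multiples of $K^{-7}/\sqrt d$. After rescaling, the spread is $\mathrm{poly}(K)$. For a suitable $K=\Theta(\eps^{-1/6})$, the algorithm distinguishes the two instances with advantage at least $0.3$. They differ by $L+1$ modifications, so $M=\Omega(n/L^2)=2^{\Omega(K)}$.
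\end{proof}

\end{document}
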